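# Cohesive fracture as the Γ-limit of plasticity with damage: the vectorial case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp-interface limit of linearised elasto-plasticity coupled with gradient damage, in every dimension and for every bounded convex strength domain. The limit is a cohesive fracture energy on $GBD$. Its surface density is the expected one-dimensional cohesive law for the Rankine criterion, but can be strictly smaller for other criteria, even isotropic ones.

## 1. The problem and the results

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be bounded, open and Lipschitz, and let $\mathbb S$ be the space of symmetric matrices. The data are:

- a positive definite quadratic form $q$ on $\mathbb S$;
- a compact convex set $K\subset\mathbb S$ with $0$ in its interior, with support function $H(A)=\max_{\sigma\in K}\sigma:A$;
- continuous nondecreasing $a,\kappa:[0,1]\to[0,1]$, positive on $(0,1]$, with $a(1)=\kappa(1)=1$ and $a(0)\kappa(0)=0$;
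- a continuous nonincreasing $W$ on $[0,1]$, with $W(1)=0$ and $W>0$ on $[0,1)$.

For $u\in BD(\Omega)$ and $\alpha\in H^1(\Omega;[0,1])$, always identified with its precise representative, set
$$F_\varepsilon(u,\alpha)=\inf_{Eu=e+p}\Big\{\int_\Omega a(\alpha)q(e)\,dx+\int_\Omega\kappa(\alpha)\,dH(p)\Big\}+M_\varepsilon(\alpha;\Omega),$$
$$M_\varepsilon(\alpha;V)=\int_V\Big(\frac{W(\alpha)}\varepsilon+\varepsilon|\nabla\alpha|^2\Big)dx .$$
Here $e\in L^2$ and $p$ is a bounded measure. For all other pairs set $F_\varepsilon=+\infty$.

**Problem.** Find the Γ-limit of $F_\varepsilon$ as $\varepsilon\to0$.

Put $\kappa_*=\kappa\,1_{(0,1]}$. The one-dimensional cohesive law is
$$\Psi(t)=\min_{0\le s\le1}\{\kappa_*(s)t+\gamma(s)\},\qquad \gamma(s)=4\int_s^1\sqrt W .$$
It is concave, comparable to $t\wedge1$, and tends to $\gamma(0)$ at infinity.

### Previous results

The model goes back to Alessi, Marigo and Vidoli [AMV]. Dal Maso, Orlando and Toader [DOT1] found the Γ-limit in the antiplane case, where $u$ is scalar. The surface density there is $\Psi(|[u]|)$.

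With $a\equiv1$, the functional was recently proposed as a fracture model with an arbitrary strength criterion [BMMZ, VHCD]. Bourdin, Marigo, Maurini and Zolesi [BMMZ] postulate a limit with surface density $\Psi(H([u]\odot\nu))$. Γ-convergence for this variant is proved in one-dimensional and antiplane settings in [MNVD].

The vectorial results for related cohesive models either control the full gradient [AF, CFI], or give a surface energy with an activation threshold and no diffuse plasticity [FI, CC]. To my knowledge the problem above is open for every $n\ge2$. The literature is quoted from memory, as I could not run a search.

### New results

Write $Eu=e(u)\,dx+E^su$ and
$$f_s(A)=\inf_{e\in\mathbb S}\{a(s)q(e)+\kappa(s)H(A-e)\},\qquad f(A):=f_1(A)=\max_{\sigma\in K}\{\sigma:A-q^*(\sigma)\}.$$
Pointwise minimisation in $e$ gives the local form
$$F_\varepsilon(u,\alpha;V)=\int_Vf_\alpha(e(u))\,dx+\int_V\kappa(\alpha)\,dH(E^su)+M_\varepsilon(\alpha;V).$$
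Let $G_\varepsilon$ be the same expression with $f_\alpha$ replaced by $\kappa_*(\alpha)H$. With $u_{z,\nu}=z1_{\{x\cdot\nu>0\}}$, define
$$g(z,\nu)=\inf\{G_\delta(u,\alpha;Q):\ (u,\alpha)=(u_{z,\nu},1)\text{ near }\partial Q\}.\tag{1}$$
The infimum also runs over $\delta>0$ and over *$\nu$-cubes* $Q$, meaning open unit cubes centred at $0$ with a face normal to $\nu$.

For $u\in GBD(\Omega)$, let $E^du=e(u)\,dx+E^cu$ be its diffuse strain (see Lemma 6), and put
$$F(u)=\int_\Omega f(e(u))\,dx+H(E^cu)(\Omega)+\int_{J_u}g([u],\nu_u)\,d\mathcal H^{n-1}.$$
Set $F=+\infty$ outside $GBD(\Omega)$.

**Theorem 1.** Let $\varepsilon_k\to0$.

**(a)** If $u_k\to u$ in measure and $\sup_kF_{\varepsilon_k}(u_k,\alpha_k)<\infty$, then $\alpha_k\to1$ in $L^1$, $u\in GBD(\Omega)$, and $F(u)\le\liminf_k F_{\varepsilon_k}(u_k,\alpha_k)$.

**(b)** For every $u\in GBD(\Omega)$ there are $(u_k,\alpha_k)\to(u,1)$ in measure with $F_{\varepsilon_k}(u_k,\alpha_k)\to F(u)$. If $u\in L^1$, the convergence can be taken in $L^1$.

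**(c)** Sequences with bounded energy and bounded $L^1$ norm are precompact in measure.

**Theorem 2.** The density $g$ is continuous, and
$$c\,(|z|\wedge1)\le g(z,\nu)\le\Psi(H(z\odot\nu)).\tag{2}$$

**(a)** $g(tz,\nu)/t\to H(z\odot\nu)$ as $t\downarrow0$, and $g(z,\nu)\to\gamma(0)$ as $|z|\to\infty$.

**(b)** Suppose $H(A)=N(\text{eigenvalues of }A)$, where $N$ is a norm invariant under permutations and sign changes. Then the upper bound in (2) is an equality for $z\parallel\nu$ and for $z\perp\nu$. For the Rankine domain $K=\{\|\sigma\|_{\rm op}\le\sigma_c\}$ it is always an equality, and $g(z,\nu)=\Psi(\sigma_c|z|)$.

**(c)** The upper bound in (2) is strict for some $(z,\nu)$ in each of these cases:

1. $\Psi$ has a corner in $(0,\infty)$, as happens if $\kappa(0)>0$, and $H(z\odot\nu)$ is not constant on pairs of unit vectors. The Frobenius norm is an example.
2. $a,\kappa,W$ are arbitrary and $H(A)^2=|A|^2+\Lambda^2(\operatorname{tr}A)^2$ with $\Lambda$ large.

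Thus the postulated limit is false in general. Unbounded $K$, such as exactly trace-free plasticity, is not treated here.

### The idea taken from the source

Crismale and Orlando [CO] use the fact that a Sobolev damage variable, although discontinuous in $\mathbb R^n$, is well controlled on almost every line, where $Eu$ reduces to a scalar derivative. They then recombine directions through orthonormal frames, following [DOT2].

We use the first step quantitatively: *damage of small energy blocks few segments*. This replaces the truncation and coarea arguments of the scalar theory, which are unavailable for $Eu$ (Lemmas 3 and 8). The second step gives Theorem 2(b).

## 2. Preliminaries

Write $Q_r=(-r/2,r/2)^n$. A *rigid map* is an affine map with skew gradient. Standard differentiation, covering and rectifiability theorems are used as in [AFP].

**Energy estimates.** Both $f_s(A)$ and $\kappa_*(s)H(A)$ are nonnegative, nondecreasing in $s$, convex and uniformly Lipschitz in $A$, and zero for $s=0$. Moreover
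$$\kappa(s)H-C/a(s)\le f_s\le\kappa(s)H,\qquad f_s\ge(a(s)\wedge\kappa(s))f\qquad(s>0).$$
In particular $F_\varepsilon\le G_\varepsilon$. For $0<t<1$,
$$|Eu|(V\cap\{\alpha>t\})\le C_t\big(F_\varepsilon(u,\alpha;V)+|V|\big),\qquad
\int_{V\cap\{\alpha<t\}}\Big(|\nabla\alpha|+\frac1\varepsilon\Big)\le C_tM_\varepsilon(\alpha;V).\tag{3}$$

Let $T_\delta$ vanish on $[0,\delta]$, equal the identity on $[\sqrt\delta,1]$, and be affine in between. Since $W(0)>0$, there is $\omega(\delta)$, tending to $0$ with $\delta$, such that
$$G_\varepsilon(u,T_\delta\alpha;V)\le(1+\omega(\delta))F_\varepsilon(u,\alpha;V)+C_\delta|V|.\tag{4}$$
We also use $M_\varepsilon(\alpha\wedge\beta)\le M_\varepsilon(\alpha)+M_\varepsilon(\beta)$ and the scaling law
$$G_\varepsilon(u,\alpha;rV)=r^{n-1}G_{\varepsilon/r}(u(r\cdot),\alpha(r\cdot);V),\tag{5}$$
which holds for $M_\varepsilon$ as well.

**Content.** Let $\mathfrak c(Z)=\inf\{\sum r_i^{n-1}:Z\subset\bigcup B_{r_i}(x_i)\}$. Its null sets are the $\mathcal H^{n-1}$-null sets. The boxing inequality [FZ] gives $\mathfrak c(\{w\ge1\})\le C\int|\nabla w|$ for precise representatives of compactly supported $w\in W^{1,1}$. Apply it to a cutoff times a Lipschitz function of $\alpha$ that equals $1$ on $[0,t]$ and vanishes near $1$. By (3), for $V\Subset U$ and $\varepsilon\le1$,
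$$\mathfrak c(V\cap\{\alpha\le t\})\le C_{t,V,U}\,M_\varepsilon(\alpha;U).\tag{6}$$

**Slicing and $BD$** [ACD, T]. For $|\xi|=1$ and $y\in\xi^\perp$, put $u^\xi_y(t)=u(y+t\xi)\cdot\xi$ and $B^\xi_y=\{t:y+t\xi\in B\}$. For $u\in BD$ we have $Eu\,\xi\cdot\xi=\int Du^\xi_y\,dy$, and likewise for total variations. Precise representatives of $H^1$ functions are locally absolutely continuous on almost every line in each direction.

On a cube, a sequence with bounded $|Ev_j|$ is precompact in $L^1$ modulo rigid maps. If it also converges in measure, it therefore converges in $L^1$ to a $BD$ function, and its strains converge weakly*.

We say that a finite measure $\mu$ *controls $u$ off* a Borel set $Z$ if, for each $\xi$, almost all slices of $u$ are $BV_{\rm loc}$ and
$$\int|Du^\xi_y|((B\setminus Z)^\xi_y)\,dy\le\mu(B)\quad\text{for all Borel }B.$$
Fubini's theorem then gives
$$\int_{\{x:[x,x+h]\subset V\setminus Z\}}\Big|(u(x+h)-u(x))\cdot\frac h{|h|}\Big|\,dx\le|h|\,\mu(V).\tag{7}$$

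**The space $GBD$** [DM]. For a function $w$ of one variable, let $|Dw|_1$ be $|Dw|$ with each atom truncated at $1$. A measurable $u$ lies in $GBD$ if, for each $\xi$, almost all its slices are $BV_{\rm loc}$, and the measures $\mu_u^\xi=\int|Du^\xi_y|_1\,dy$ have a finite common upper bound. The least such bound is denoted $\mu_u$. We use these results of [DM]:

- $GBD$ is a vector space, and $J_u$ is countably $\mathcal H^{n-1}$-rectifiable with normal $\nu_u$.
- Almost every slice jumps only on $J_u$, with amplitude $|[u]\cdot\xi|$.
- On a Lipschitz boundary, $u$ has a finite trace almost everywhere, as an approximate limit.
- Sequences with $\|u_k\|_{L^1}+\mu_{u_k}(\Omega)$ bounded are precompact in measure.

Put $j_u=(|[u]|\wedge1)\mathcal H^{n-1}\llcorner J_u$. The area formula and averaging in $\xi$ give, for countably rectifiable $\Sigma$,
$$c\,j_u\llcorner\Sigma\le\mu_u\llcorner\Sigma\le j_u\llcorner\Sigma.\tag{8}$$

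## 3. Removing a small damaged set

The first lemma is a weak form of the Korn–Poincaré inequality of [CCF], and follows their slicing argument.

**Lemma 3.** For each $\tau>0$ there are $\theta,C>0$ with the following property. If $\mu$ controls $u$ off $Z$ in a cube $Q$ of side $\ell$, and $\mathfrak c(Z\cap Q)\le\theta\ell^{n-1}$, then some rigid map $b$ satisfies
$$|\{x\in Q:|u-b|>C\ell^{1-n}\mu(Q)\}|\le\tau|Q|.$$

*Proof.* Scale to $Q=Q_1$ and put $\Lambda=\mu(Q)/\theta$. Every projection of $Z\cap Q$ onto a hyperplane has measure at most $C\theta$. So the pairs $(x,y)\in Q^2$ whose segment meets $Z$ have measure at most $C\theta$. By (7) and Chebyshev's inequality, the set
$$P=\{(x,y)\in Q^2:|(u(x)-u(y))\cdot(x-y)|>\Lambda\}$$
also has measure at most $C\theta$.

Fix $n+1$ small balls in $Q$ such that choosing one point from each always gives a uniformly nondegenerate simplex. For small $\theta$, Fubini's theorem provides such points $y_0,\dots,y_n$ with $(y_i,y_j)\notin P$ and $|\{x:(x,y_i)\in P\}|\le\sqrt\theta$.

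The affine interpolant of $u$ at these points has symmetric gradient of size at most $C\Lambda$. Hence some rigid $b$ satisfies $|u(y_i)-b(y_i)|\le C\Lambda$. Outside a set of measure $(n+1)\sqrt\theta$, it follows that
$$|(u-b)(x)\cdot(x-y_i)|\le C\Lambda\quad\text{for all }i.$$
Taking differences in $i$ gives $|(u-b)(x)|\le C\Lambda$. ∎

The next construction is in the spirit of Lipschitz truncation and of the approximation results in [CCI, CCS].

**Lemma 4.** There is $C=C(n)\ge1$, and for each $L>1$ there is $\theta_L>0$, such that the following holds. Let $\mu$ control $u$ off $Z$ in $Q_L$, with $\mathfrak c(Z)<\theta\le\theta_L$. Then there are an open set $Z^+\supset Z$ and $v\in BD(Q_1)$ such that:

1. $\mathfrak c(Z^+)<C\theta$, and $v=u$ a.e. in $Q_1\setminus Z^+$;
2. for each $\xi$ and a.e. $y$, the measure $D(u-v)^\xi_y$ is concentrated on $(Z^+)^\xi_y$;
3. $|Ev|(Q_1\cap Z^+)\le C\mu(Q_L\cap Z^+)$.

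*Proof. The enlarged set.* Cover $Z$ by balls $B_{r_i}(x_i)$ with $\sum r_i^{n-1}<\theta$. For $\eta=\eta(n)<2^{1-n}$, to be fixed below, set
$$\pi=\sum r_i^{n-1}\delta_{x_i},\qquad O=\{x:\pi(B_r(x))>\eta r^{n-1}\text{ for some }r>0\}.$$
The set $O$ is open and contains $Z$. By the $5r$-covering lemma, $O\subset\bigcup B_{5\rho_l}(p_l)$ with $\sum\rho_l^{n-1}\le\theta/\eta$. Put $Z^+=\bigcup B_{6\rho_l}(p_l)$.

Suppose $x\notin O$ and $B_{r_i}(x_i)$ meets $B_r(x)$. Then $r_i\le r$, since otherwise the radius $2r_i$ would show $x\in O$. Thus $x_i\in B_{2r}(x)$, and
$$\mathfrak c(Z\cap B_r(x))\le\eta(2r)^{n-1}\qquad(x\notin O,\ r>0).\tag{9}$$

*Piecewise rigid approximations.* Take the closed dyadic Whitney cubes $R$ of $O$, with $\operatorname{diam}R\le\operatorname{dist}(R,O^c)\le4\operatorname{diam}R$. They are uniformly small, because $|O|\le C\theta^{n/(n-1)}$.

Partition $\overline Q_1$ into the Whitney cubes of side greater than $2^{-m}$ and the remaining dyadic cubes of side $2^{-m}$. Every cube $R$ of this partition satisfies $\operatorname{dist}(R,O^c)\le4\operatorname{diam}R$, and touching cubes have comparable sides. The open concentric enlargements $R^*=\frac98R$ have bounded overlap. They lie in $Q_L$ if $\theta_L$ is small and $m$ is large. For Whitney cubes, $R^*\subset O$.

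Fix $\tau=\tau(n)\le1/4$ with $\tau(|R^*|+|S^*|)\le\frac12|R^*\cap S^*|$ for touching cubes $R,S$. By (9), for small $\eta$ Lemma 3 applies on each $R^*$ and gives a rigid map $b_R$, chosen independently of $m$.

An affine map bounded on a fixed fraction of a cube is bounded on the whole cube, up to a constant factor. Comparing $b_R$ and $b_S$ on $R^*\cap S^*$ therefore gives
$$\int_{R\cap S}|b_R-b_S|\,d\mathcal H^{n-1}\le C(\mu(R^*)+\mu(S^*)).\tag{10}$$
So $v_m=\sum b_R1_R$ satisfies $|Ev_m|(Q_1)\le C\mu(Q_L)$.

*The limit.* At almost every point of $O\cap Q_1$, the sequence $v_m$ is eventually constant. At almost every $x\in Q_1\setminus O$, the function $u$ is approximately continuous and $\mu(B_r(x))=O(r^n)$. There Lemma 3 and the same property of affine maps give $v_m(x)\to u(x)$. Hence $v_m\to v$ in $L^1$, with $v\in BD(Q_1)$ and $v=u$ a.e. outside $O$. This proves assertion 1.

By Borel–Cantelli, almost every line in a given direction meets only finitely many of the balls $\overline B_{5\rho_l}(p_l)$. On almost every line, $u-v$ thus vanishes a.e. outside a compact subset of $Z^+$. This proves assertion 2.

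If $V\Subset Q_1\cap Z^+$ is open and $m$ is large, every $R$ meeting $V$ has $R^*\subset Z^+$. By (10), $|Ev_m|(V)\le C\mu(Q_L\cap Z^+)$. Lower semicontinuity gives assertion 3. ∎

Iteration removes the constant in assertion 3. This is what allows an arbitrary $H$.

**Proposition 5.** Let $L>1$, and let $u_j\in BD(Q_L)$ converge in measure to $u$. Suppose $Z_j\subset Q_L$ are Borel, $\mathfrak c(Z_j)\to0$, and $\sup_j|Eu_j|(Q_L\setminus Z_j)<\infty$. Then $u\in BD(Q_1)$, and there are Borel sets $O_j\supset Z_j$ with
$$Eu_j\llcorner(Q_1\setminus O_j)\overset*\rightharpoonup Eu\quad\text{in }Q_1.$$

*Proof.* Choose $\theta_j>\mathfrak c(Z_j)$ and integers $N_j\to\infty$ with $C^{N_j}\theta_j\to0$. For large $j$, start from $Z^0=Z_j$ and define $Z^{i+1}=(Z^i)^+\cap Q_L$ by applying Lemma 4 to $u_j$ with $\mu=|Eu_j|\llcorner(Q_L\setminus Z^i)$.

For some $i<N_j$ we have $|Eu_j|(Z^{i+1}\setminus Z^i)\le C'/N_j$. Let $v_j$ be the function produced at that step, and let $O_j=Z^{i+1}$. Then
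$$Ev_j=Eu_j\ \text{ on }Q_1\setminus O_j,\qquad |Ev_j|(Q_1\cap O_j)\to0.$$
Also $v_j\to u$ in measure, since $|O_j|\to0$. Hence $u\in BD(Q_1)$ and $Ev_j\overset*\rightharpoonup Eu$. ∎

The next lemma reduces the diffuse behaviour of $GBD$ functions to that of $BD$ functions. It also constructs $E^du$; a matrix-valued strain measure on $GBD$ was obtained earlier in [DD].

**Lemma 6.** Let $u\in GBD(\Omega)$. Up to an $(\mathcal L^n+\mu_u)$-null set, $\Omega\setminus J_u$ is a countable disjoint union of Borel sets $B_i$ with the following property. There are cubes $U_i$ with $B_i\subset U_i\Subset\Omega$, and $v_i\in BD(U_i)$, such that $\mu_{u-v_i}(B_i)=0$.

*Proof.* The measure $\mu_u$ controls $u$ off $Z=\{x\in J_u:|[u]|\ge1\}$, and $\mathcal H^{n-1}(Z)<\infty$ by (8). Fix a compact set $D\subset\Omega\setminus J_u$ and $\delta>0$. Choose an open $V$ with $D\subset V\subset\Omega$ and $\mathcal H^{n-1}(Z\cap V)<\delta$.

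Cover $D$ by $N$ cubes $Q$ of a grid of side $\ell$ with $\mu_u$-null faces, such that $2Q\subset V$. Put
$$\theta_Q=\ell^{1-n}\big(\mathfrak c(Z\cap2Q)+\delta/N\big),\qquad\text{so that}\quad\sum_Q\theta_Q\ell^{n-1}\le C\delta.$$
The cubes with $\theta_Q>\theta_2$ have total content at most $C\delta$. In the others apply Lemma 4, rescaled, with $L=2$. The resulting sets $Z^+$ also have total content at most $C\delta$, and each $D\cap Q\setminus Z^+$ has the required property.

Let $\delta\to0$ along a sequence. Apart from grid faces, the part of $D$ never covered has content zero, so it is $(\mathcal L^n+\mu_u)$-null. Finally, exhaust $\Omega\setminus J_u$ in measure by compact sets and make the resulting family disjoint. ∎

Define $E^du=\sum_iEv_i\llcorner B_i$. By slicing, $|E^du|\le C\mu_u$, and $E^du\,\xi\cdot\xi$ is the integral of the nonatomic parts of $Du^\xi_y$. Hence $E^du$ is independent of all choices and vanishes on sets of σ-finite $\mathcal H^{n-1}$ measure. Its Lebesgue decomposition is $e(u)\,dx+E^cu$, which is the usual one when $u\in BD$.

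## 4. Phase-field constructions

Throughout this section $\varepsilon_k\to0$. The first lemma uses interpolation on a translated grid, as in [Ch].

**Lemma 7 (perturbation).** Let $w\in GBD(U)$, let $V\Subset U$ be open, and let $(u_k,\alpha_k)$ be admissible on $V$. There are Lipschitz functions $w_k,\beta_k$ such that $w_k\to w$ in measure on $V$ (in $L^1$ if $w\in L^1$) and, for large $k$,
$$F_{\varepsilon_k}(u_k+w_k,\alpha_k\wedge\beta_k;V)\le F_{\varepsilon_k}(u_k,\alpha_k;V)+C\mu_w(U).$$
The constant depends only on the data.

*Proof.* Write $\varepsilon=\varepsilon_k$. For $y\in[0,1)^n$, let $w^y$ be the piecewise affine interpolant of $w$ on the standard triangulation with vertices $\varepsilon(y+\mathbb Z^n)$, keeping only simplices that meet $V$. For an edge $I=[x,x']$ with unit direction $\xi$, put $d_I=|(w(x')-w(x))\cdot\xi|$. There are finitely many edge directions, so slicing gives
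$$\int_{[0,1)^n}\varepsilon^{n-1}\sum_I(d_I\wedge1)\,dy\le C\mu_w(U).$$
Moreover,
$$\int_{[0,1)^n}\!\int_V(|w^y-w|\wedge1)\,dx\,dy\le C\sup_{|h|\le\sqrt n\varepsilon}\int_V(|w(x+h)-w(x)|\wedge1)\,dx\to0.$$
If $w\in L^1$, the last estimate holds without truncation. Choose $y$ where both quantities are at most three times their means, and set $w_k=w^y$.

Let $D$ be the union of the simplices having an edge with $d_I>1$, and put $\beta_k=1\wedge(\operatorname{dist}(\cdot,D)/\varepsilon)$. Each such simplex contributes at most $C\varepsilon^{n-1}$ to $M_\varepsilon(\beta_k)$. On any other simplex, $|e(w_k)|\le C\varepsilon^{-1}\sum d_I$, the sum running over its edges. Thus
$$M_\varepsilon(\beta_k;V)+\int_{V\cap\{\beta_k>0\}}|e(w_k)|\le C\mu_w(U).$$
The claim follows because $f_s$ is monotone in $s$, uniformly Lipschitz, and zero for $s=0$. ∎

The next lemma joins two sequences that are close only in measure.

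**Lemma 8 (gluing).** Let $\mathcal E$ denote $F$ or $G$, and let $A'\Subset A$ and $B'\Subset B$ be bounded open sets. Let $(u_k,\alpha_k)$ on $A$ and $(u'_k,\alpha'_k)$ on $B$ have bounded energies, with $u_k-u'_k\to0$ in measure on $A\cap B$. Then there are pairs $(\bar u_k,\bar\alpha_k)$ on $A'\cup B'$ with
$$\mathcal E_{\varepsilon_k}(\bar u_k,\bar\alpha_k;A'\cup B')\le\mathcal E_{\varepsilon_k}(u_k,\alpha_k;A)+\mathcal E_{\varepsilon_k}(u'_k,\alpha'_k;B)+o(1).$$
The function $\bar u_k$ is a pointwise convex combination of $u_k$ and $u_k'$. Outside a compact subset of $A$, the new pair equals $(u'_k,\alpha'_k)$.

*Proof.* Drop the index $k$. Put $z=u-u'$, $\beta=\alpha\wedge\alpha'$ and $d=\operatorname{dist}(\cdot,A')$. Fix $d_0>0$ with $\{d\le2d_0\}\subset A$.

*Step 1: choice of a layer.* On $A\cap B$ consider the measure
$$\rho=\mathcal E_\varepsilon(u,\alpha;\cdot)+\mathcal E_\varepsilon(u',\alpha';\cdot)+\Big(1+\frac{(|z|\wedge1)+1-\beta}\varepsilon\Big)dx .$$
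Since $z\to0$ and $\beta\to1$ in measure, $\varepsilon\rho(A\cap B)\to0$. There are at least $c/\varepsilon$ disjoint layers
$$S=B\cap\{s<d<s+7\varepsilon\},\qquad 0<s<d_0-7\varepsilon.$$
We can therefore choose one with $\rho(S)\to0$. Put $\ell=(d-s)/\varepsilon$.

Let $\psi=1$ for $\ell\le3$ and $\psi=0$ for $\ell\ge4$, affine in $\ell$ in between. Set $\bar u=\psi u+(1-\psi)u'$.

Let $\alpha^0$ equal $\alpha$ for $\ell\le0$, $\beta$ for $1\le\ell\le6$, and $\alpha'$ for $\ell\ge7$, with linear interpolation in $\ell$ in the two gaps. Since $W$ is nonincreasing, $M_\varepsilon(\alpha^0;S\cap B')\le C\rho(S)$.

*Step 2: damaging the points with many blocked rays.* Define
$$h=1_S\Big[(|\nabla\beta|+\varepsilon^{-1})1_{\{\beta<3/4\}}+\varepsilon^{-1}1_{\{|z|>1\}}\Big].$$
By (3), $\int(h+\varepsilon h^2)\le C\rho(S)$. Take $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and put
$$P=h*\big(\chi(\cdot/\varepsilon)|\cdot|^{1-n}\big).$$
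The kernel has $L^1$ norm $C\varepsilon$. Its Fourier transform is bounded by $C/|\omega|$: for $\varepsilon=1$ it is a multiple of $\hat\chi*|\cdot|^{-1}$, and the bound is scale invariant. Hence
$$\|P\|_1\le C\varepsilon\|h\|_1,\qquad\|\nabla P\|_2\le C\|h\|_2.$$
For a small $\eta=\eta(n)$, set $\zeta=1\wedge(2-2P/\eta)^+$ and $\bar\alpha=\alpha^0\wedge\zeta$. Then $\zeta=1$ outside the $2\varepsilon$-neighbourhood of $S$, and
$$M_\varepsilon(\zeta;\mathbb R^n)\le C\varepsilon^{-1}|\{P>\eta/2\}|+C\varepsilon\|\nabla P\|_2^2\le C\rho(S).$$

We have $E\bar u=\psi Eu+(1-\psi)Eu'+z\odot\nabla\psi\,dx$. Also $\bar\alpha\le\alpha$ where $\psi>0$, $\bar\alpha\le\alpha'$ where $\psi<1$, and $\bar\alpha=0$ where $P\ge\eta$. By convexity, the asserted inequality holds with error
$$C\rho(S)+\frac C\varepsilon\int_T|z|\,dx,\qquad T=B'\cap\{3\le\ell\le4\}\cap\{P<\eta\}.\tag{11}$$

*Step 3: slicing along rays.* For small $\varepsilon$ and $x\in T$, we have $B_\varepsilon(x)\subset S$. The points of this ball with $|z|>1$ or $\beta<3/4$ have measure at most $\varepsilon^nP(x)$. By polar coordinates, the directions $\xi$ with $\int_0^\varepsilon h(x+t\xi)\,dt\ge1/4$ have measure at most $4P(x)$.

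For almost every $(x,\xi)$, the function $\beta$ is absolutely continuous on the ray. So, if $\eta$ is small, for a.e. $x\in T$ the set
$$Y_x=\{y\in B_\varepsilon(x):|z(y)|\le1,\ \beta>1/2\text{ on }[x,y]\}$$
fills at least half of the ball. With $\xi=(y-x)/|y-x|$, this implies
$$|z(x)|\le\frac C{\varepsilon^n}\int_{Y_x}|z(x)\cdot\xi|\,dy\le\frac C{\varepsilon^n}\int_{Y_x}\Big((|z(y)|\wedge1)+|(z(y)-z(x))\cdot\xi|\Big)dy.$$
Integrate in $x$, use (7) with $Z=\{\beta\le1/2\}$, and then use (3):
$$\int_T|z|\le C\int_S(|z|\wedge1)+C\varepsilon|Ez|(S\cap\{\beta>1/2\})\le C\varepsilon\rho(S).$$
Thus the error (11) tends to zero. ∎

**Lemma 9 (the cell problem).**

1. If $u_k\to u_{z,\nu}$ in measure on a $\nu$-cube $Q$, then $\liminf G_{\varepsilon_k}(u_k,\alpha_k;Q)\ge g(z,\nu)$.
2. For bounded open $V$, there are pairs with $u_k\to u_{z,\nu}$ in $L^1(V)$ and $\limsup G_{\varepsilon_k}(u_k,\alpha_k;V)\le g(z,\nu)\mathcal H^{n-1}(\overline V\cap\nu^\perp)$.
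3. The function $g$ is continuous, $g(-z,-\nu)=g(z,\nu)$, and the upper bound in (2) holds.

*Proof.* 1. We may assume bounded energy. For $t<1$, glue to $(u_{z,\nu},1)$ using Lemma 8 with
$$A=Q,\quad A'=tQ,\quad B'=Q\setminus t^2\overline Q,\quad B=t^{-1}Q\setminus t^3\overline Q.$$
This gives competitors in (1) at an extra cost of at most $C|z|(1-t)+o(1)$. Let $t\uparrow1$.

2. Take an almost optimal competitor in (1), with parameter $\delta$. Rescale it by $\varepsilon_k/\delta$, repeat it periodically along $\nu^\perp$, and extend by $(u_{z,\nu},1)$. Conclude by (5) and a diagonal argument.

3. Subtracting $z$ from a competitor gives the symmetry. Adding $u_{z'-z,\nu}$ gives $g(z',\nu)\le g(z,\nu)+C|z'-z|$. Rotating by $R$ gives $g(Rz,R\nu)\le(1+C|R-I|)g(z,\nu)$. These two bounds imply continuity.

For $s\in[0,1]$ and $\eta>0$, take the usual Modica–Mortola profile $\vartheta$, with $\vartheta(0)=s$, $\vartheta=1$ eventually, and $2\int_0^\infty(W(\vartheta)+\vartheta'^2)\le\gamma(s)+\eta$. Set $\alpha_k=\vartheta(|x\cdot\nu|/\varepsilon_k)$. If $s>0$, take $u_k=u_{z,\nu}$. If $s=0$, let $\vartheta$ vanish on a short interval and interpolate $u_{z,\nu}$ affinely across the corresponding slab. Assertion 1 gives $g(z,\nu)\le\kappa_*(s)H(z\odot\nu)+\gamma(s)+\eta$. ∎

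## 5. Proof of Theorem 1(a)

Since $\int W(\alpha_k)\le C\varepsilon_k$, we have $\alpha_k\to1$ in $L^1$. Pass to a subsequence realising the liminf, such that $(u_k,\alpha_k)\to(u,1)$ a.e. and
$$m_k:=F_{\varepsilon_k}(u_k,\alpha_k;\cdot)\overset*\rightharpoonup m.$$
It suffices to prove $u\in GBD(\Omega)$ and $m(\Omega)\ge F(u)$. Steps 2 and 3 use the blow-up method of Fonseca and Müller.

**Step 1: $u\in GBD$.** Fix $\xi$. On the line $y+\mathbb R\xi$, put
$$\rho_k^y=|D(u_k)^\xi_y|\llcorner\{\alpha_k>\tfrac12\}+4|(\alpha_k\wedge\tfrac34)'|\,dt.$$
By (3), $\int\rho^y_k(V^\xi_y)\,dy\le C(m_k(V)+|V|)$ for open $V\subset\Omega$.

If $[s,t]\subset V_y^\xi$ and $\alpha_k\ge3/4$ at $s$, then either $\alpha_k>1/2$ on $[s,t]$ or $\rho_k^y([s,t])\ge1$. In both cases, for almost all such $s,t$,
$$|(u_k)^\xi_y(t)-(u_k)^\xi_y(s)|\wedge1\le\rho^y_k([s,t]).$$

By Fatou's lemma, $\liminf_k\rho_k^y(V^\xi_y)$ is finite for a.e. $y$. As in [CO], take a subsequence depending on $y$ that realises it, with weak* limit $\rho^y$. The displayed inequality passes to $u^\xi_y$ and $\rho^y$.

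Hence $|Du^\xi_y|\le\rho^y$ on open intervals of $\rho^y$-measure less than $1$. Every point has such intervals adjacent to it on both sides. So $u^\xi_y\in BV_{\rm loc}$ and $|Du^\xi_y|_1\le\rho^y$. Integrating,
$$\mu_u^\xi(V)\le C\liminf_k(m_k(V)+|V|).$$
By regularity of measures, $\mu^\xi_u\le C(m+\mathcal L^n)$ for every $\xi$. Thus $u\in GBD(\Omega)$.

**Step 2: the jump part.** Let $\vartheta$ be the density of $m$ with respect to $\mathcal H^{n-1}\llcorner J_u$. For $\mathcal H^{n-1}$-a.e. $x\in J_u$, and a $\nu_u(x)$-cube $Q$,
$$r^{1-n}m(x+r\overline Q)\to\vartheta(x),\qquad u(x+r\cdot)-u^-(x)\to u_{[u](x),\nu_u(x)}\ \text{ in measure}.$$
Take $r_j\to0$. Choose $k_j$ so large that $\varepsilon_{k_j}/r_j\to0$, the rescalings of $u_{k_j}$ have the same limit, and
$$m_{k_j}(x+r_jQ)\le m(x+r_j\overline Q)+r_j^n.$$
By (4), (5) and Lemma 9(1), $g([u](x),\nu_u(x))\le(1+\omega(\delta))\vartheta(x)$. Letting $\delta\to0$ gives
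$$m(J_u)\ge\int_{J_u}g([u],\nu_u)\,d\mathcal H^{n-1}.$$

**Step 3: the diffuse part.** Fix $(B,U,v)=(B_i,U_i,v_i)$ from Lemma 6. Put $m'=m+C\mu_{v-u}$ on $U$, so that $m'=m$ on $B$. Lemma 7, with $w=v-u$, shows:

> (∗) For every cube $V\Subset U$ there are pairs $(u',\alpha')$ and arbitrarily small $\varepsilon$, with $u'$ arbitrarily close to $v$ in measure on $V$, such that $F_\varepsilon(u',\alpha';V)$ exceeds $m'(\overline V)$ by arbitrarily little.

Let $\lambda=\mathcal L^n+|Ev|$, $A=dEv/d\lambda$ and $b=d\mathcal L^n/d\lambda$. The set where $\lambda$ has positive upper $(n-1)$-density is σ-finite for $\mathcal H^{n-1}$, so its intersection with $B$ is $\lambda$-null. Hence $\lambda$-a.e. point of $B$, translated to $0$, is a $\lambda$-Lebesgue point of $A$ and $b$ and satisfies
$$\lambda(\overline Q_r)=o(r^{n-1}),\qquad \frac{m'(\overline Q_r)}{\lambda(\overline Q_r)}\to\vartheta:=\frac{dm'}{d\lambda}(0)<\infty.$$

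Fix $L>1$ and $0<t<1$. There are $r_j\to0$ with
$$\lambda(\overline Q_{r_j/L})\ge L^{-3n}\lambda_j,\qquad\lambda_j:=\lambda(\overline Q_{Lr_j}),$$
since otherwise iteration would contradict $\lambda\ge\mathcal L^n$.

For suitable rigid maps $b_j$, a subsequence of
$$v_j=r_j^{n-1}\lambda_j^{-1}v(r_j\cdot)-b_j$$
converges in $L^1(Q_L)$ to some $v_\infty$. Its strains $Ev_j=\lambda_j^{-1}Ev(r_j\,\cdot)$ converge weakly* to $Ev_\infty$.

By (∗), choose pairs on $Q_{Lr_j}$, with parameters $\varepsilon'_j\le r_j$ and energies at most $(\vartheta+o(1))\lambda_j$, whose displacements, transformed in the same way as $v$, satisfy $\hat u_j\to v_\infty$ in measure. Let $\hat\alpha_j$ be the rescaled damage variables. Then
$$M_{\varepsilon_j'/r_j}(\hat\alpha_j;Q_L)\le Cr_j^{1-n}\lambda_j\to0.$$
By (6), $Z_j=Q_{\sqrt L}\cap\{\hat\alpha_j\le t\}$ has vanishing content. By (3), $|E\hat u_j|(Q_{\sqrt L}\setminus Z_j)$ is bounded. Proposition 5 gives $O_j\supset Z_j$ with
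$$E\hat u_j\llcorner(Q_1\setminus O_j)-Ev_j\overset*\rightharpoonup0\quad\text{in }Q_1.$$

Take $\sigma\in K$ and $\psi\in C_c(Q_1;[0,1])$ with $\psi=1$ on $\overline Q_{1/L}$. Put $c_t=a(t)\wedge\kappa(t)$. The dual formula for $f$, together with $q^*\ge0$, gives
$$\begin{aligned}\vartheta+o(1)&\ge c_t\Big(\int_{Q_1\setminus O_j}\psi\,\sigma:dE\hat u_j-q^*(\sigma)\frac{r_j^n}{\lambda_j}\int\psi\,dy\Big)\\&=c_t\big(\sigma:A(0)-q^*(\sigma)b(0)\big)\frac1{\lambda_j}\int\psi(x/r_j)\,d\lambda+o(1).\end{aligned}$$
The normalised integral lies in $[L^{-3n},1]$. Let $j\to\infty$ and then $t,L\to1$, to obtain
$$\vartheta\ge\max_{\sigma\in K}\{\sigma:A(0)-q^*(\sigma)b(0)\}.$$
The right side is the $\lambda$-density of $f(e(v))\,dx+H(E^sv)$. Since $Ev=E^du$ and $m'=m$ on $B$,
$$m(B)\ge\int_Bf(e(u))\,dx+H(E^cu)(B).$$
Sum over $i$ and add the estimate of Step 2. ∎

## 6. Proof of Theorem 1(b) and (c)

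In the proof of (b), convergence means convergence in measure, or in $L^1$ if $u\in L^1$. The argument is the same in both cases.

For open $V$, let $F''(u,V)$ be the infimum of $\limsup_k F_{\varepsilon_k}(u_k,\alpha_k;V)$ over sequences with $u_k\to u$. By diagonal arguments, the infimum is attained and is lower semicontinuous in $u$. Set
$$\Phi(u,V)=\sup_{V'\Subset V}F''(u,V'),\qquad\Phi(u,B)=\inf_{V\supset B\text{ open}}\Phi(u,V).$$
Lemma 8 makes $\Phi(u,\cdot)$ finitely subadditive on open sets. Compactness of $\overline{V'}$ makes it countably subadditive, so it is an outer measure. For open $V$, the map $\Phi(\cdot,V)$ is lower semicontinuous.

For $u,v\in GBD$ and Borel $B$, Lemma 7 gives
$$\Phi(u,B)\le\Phi(v,B)+C\mu_{u-v}(B),\qquad\text{and hence}\quad\Phi(u,B)\le C\mu_u(B).\tag{12}$$

**The diffuse part.** For $v\in BD$, the constant sequence $(v,1)$ gives
$$\Phi(v,B)\le\int_Bf(e(v))\,dx+H(E^sv)(B).$$
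Lemma 6 and (12) therefore yield
$$\Phi(u,\Omega\setminus J_u)\le\int_\Omega f(e(u))\,dx+H(E^cu)(\Omega).\tag{13}$$

**The jump part.** Fix an open $V$ with $J_u\subset V\subset\Omega$, and fix $\eta>0$. For $x\in J_u$, let $u_x$ take the values $u^\pm(x)$ on the two sides of $x+\nu_u(x)^\perp$. Write $g_u=g([u],\nu_u)$, and let $\omega_{n-1}$ be the volume of the unit $(n-1)$-ball.

For $j_u$-a.e. $x$ there are arbitrarily small balls $B=B_r(x)\Subset V$ such that $j_u(\partial B)=0$, $u$ is approximately continuous $\mathcal H^{n-1}$-a.e. on $\partial B$, and
$$\int_{\partial B}(|u-u_x|\wedge1)\,d\mathcal H^{n-1}+\int_B(1+|u_x|)\le\eta\,j_u(B),$$
$$g_u(x)\,\omega_{n-1}r^{n-1}\le\int_{J_u\cap B}g_u\,d\mathcal H^{n-1}+\eta\,j_u(B).$$
Indeed, $r^{1-n}j_u(B_r(x))$ has a positive limit. The first inequality then follows from convergence in measure of the blow-ups and Fubini's theorem in the radius. The second follows by differentiation.

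By the Vitali–Besicovitch theorem, choose finitely many such balls $B_l$, with centres $x_l$ and disjoint closures, covering all but $\eta$ of the measure $j_u$. Let $u^\eta=u_{x_l}$ in $B_l$, and $u^\eta=u$ elsewhere. Then $u^\eta\in GBD$ and $u^\eta\to u$ as $\eta\to0$. By (8),
$$\mu_{u^\eta}\Big(V\setminus\bigcup_lB_l\Big)\le\mu_u(V\setminus J_u)+\eta+\eta j_u(\Omega).$$
Use Lemma 9(2) and $F_\varepsilon\le G_\varepsilon$ in the balls, and (12) on the rest:
$$\Phi(u^\eta,V)\le\int_{J_u}g_u\,d\mathcal H^{n-1}+C\mu_u(V\setminus J_u)+C\eta(1+j_u(\Omega)).$$
Let $\eta\to0$ and take the infimum over $V$. This gives $\Phi(u,J_u)\le\int_{J_u}g_u\,d\mathcal H^{n-1}$. With (13), we obtain $\Phi(u,\Omega)\le F(u)$.

**The boundary.** Choose a Lipschitz map $w$ on $\mathbb R^n$ with
$$\int_{\partial\Omega}(|\operatorname{tr}u-w|\wedge1)\,d\mathcal H^{n-1}<\eta.$$
Extend $u$ by $w$ to a function $\bar u$ on a ball containing $\overline\Omega$. Almost every line meets $\partial\Omega$ finitely often, and each crossing adds at most $1$ to the truncated variation. Hence $\bar u\in GBD$, and (8) gives $\mu_{\bar u}(\partial\Omega)\le\eta$. Therefore
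$$F''(u,\Omega)\le\Phi(\bar u,\overline\Omega)\le\Phi(u,\Omega)+C\eta\le F(u)+C\eta.$$
Let $\eta\to0$. Together with (a), this proves (b).

**Compactness.** By (3) and the coarea formula, choose $t_k\in(1/2,3/4)$ such that $D_k=\{\alpha_k>t_k\}$ has bounded perimeter in $\Omega$. Slicing gives
$$\mu_{u_k1_{D_k}}(\Omega)\le|Eu_k|(\{\alpha_k>1/2\})+\operatorname{Per}(D_k;\Omega)\le C.$$
Since $|\Omega\setminus D_k|\to0$, the compactness theorem in $GBD$ proves (c). ∎

## 7. Proof of Theorem 2

Continuity and the upper bound in (2) were proved in Lemma 9.

**A lower bound from orthonormal frames.** Let $\xi^i$ be orthonormal vectors and let $\lambda_i\ge0$ satisfy
$$H(A)\ge\sum_i\lambda_i|A\xi^i\cdot\xi^i|\quad\text{for all }A.$$
Let $p_i\ge0$ with $\sum p_i^2\le1$. We claim that
$$g(z,\nu)\ge\sum_{p_i>0}p_i\,|\nu\cdot\xi^i|\;\Psi\Big(\frac{\lambda_i|z\cdot\xi^i|}{p_i}\Big).\tag{14}$$

Take a competitor in (1) and extend it by $(u_{z,\nu},1)$. The Young and Cauchy–Schwarz inequalities give
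$$G_\delta(u,\alpha;Q)\ge\sum_i\Big(\lambda_i\int_Q\kappa_*(\alpha)\,d|Eu\,\xi^i\cdot\xi^i|+2p_i\int_Q\sqrt{W(\alpha)}\,|\nabla\alpha\cdot\xi^i|\Big).$$
Slice the $i$-th term along the lines of direction $\xi^i$ through $Q\cap\nu^\perp$. These lines have measure $|\nu\cdot\xi^i|$.

On almost every such line, within $Q$, the slice of $u$ changes by $|z\cdot\xi^i|$, while $\alpha$ goes from $1$ to its minimum $s$ and back to $1$. The line therefore costs at least
$$\lambda_i\kappa_*(s)|z\cdot\xi^i|+p_i\gamma(s)\ge p_i\Psi(\lambda_i|z\cdot\xi^i|/p_i).$$
This proves (14).

**Proof of (a) and of the lower bound in (2).** Given $0<\eta<1$, choose a unit vector $\xi$ with $\xi\cdot\nu\ge1-\eta$ and $|z\cdot\xi|\ge c_\eta|z|$. Using this single direction in (14) gives
$$g(z,\nu)\ge(1-\eta)\Psi(c'_\eta|z|).$$
This yields the lower bound in (2) and, since $g\le\gamma(0)$, the limit at infinity.

By Theorem 1, $F$ is lower semicontinuous. On a $\nu$-cube, the staircases $tz\lfloor s\,x\cdot\nu/t\rfloor$ converge to $s(x\cdot\nu)z$ as $t\downarrow0$. Hence
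$$\liminf_{t\downarrow0}g(tz,\nu)/t\ge f(s\,z\odot\nu)/s.$$
The right side tends to $H(z\odot\nu)$ as $s\to\infty$. The reverse inequality follows from $\Psi(t)\le t$.

**Proof of (b).** Averaging over conjugations by coordinate reflections gives
$$H(A)\ge N(A\xi^1\cdot\xi^1,\dots,A\xi^n\cdot\xi^n)$$
for every orthonormal basis. The symmetries of $N$ also give
$$N(x)\ge N(e_1)|x_1|,\qquad N(x)\ge\tau(|x_1|+|x_2|),\qquad\tau:=\tfrac12N(e_1+e_2).$$
If $z\parallel\nu$, apply (14) with $\xi^1=\nu$, $\lambda_1=N(e_1)$ and $p_1=1$.

For general $z\ne0$, choose orthonormal $\xi^1,\xi^2$ with $z+|z|\nu\in\mathbb R\xi^1$ and $z-|z|\nu\in\mathbb R\xi^2$. Put $p_i=|\nu\cdot\xi^i|$. Then $p_1^2+p_2^2=1$ and $|z\cdot\xi^i|=p_i|z|$. With $\lambda_1=\lambda_2=\tau$, (14) gives
$$g(z,\nu)\ge\Psi(\tau|z|).$$
The only possibly nonzero eigenvalues of $z\odot\nu$ are $(z\cdot\nu\pm|z|)/2$. So $H(z\odot\nu)=\tau|z|$ when $z\perp\nu$. For the Rankine domain, $N=\sigma_c\|\cdot\|_{\ell^1}$, and this identity holds for all $z$, with $\tau=\sigma_c$.

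**Proof of (c).** Extend $g(z,\cdot)$ to be positively one-homogeneous. It is subadditive, by the classical zigzag argument. Indeed, a plane normal to $p+p'$ is a limit of interfaces with facets normal to $p$ and $p'$, whose areas per unit area are $|p|/|p+p'|$ and $|p'|/|p+p'|$. Lower semicontinuity of $F$ gives
$$g(z,p+p')\le g(z,p)+g(z,p').\tag{15}$$

*Case 1.* Suppose that $g(z,\nu)=\Psi(H(z\odot\nu))$ for all $z$ and all unit $\nu$, and that $\Psi$ has a corner at $t_0>0$.

If $H(z\odot\nu)$ were independent of the unit vector $\nu$ for each $z$, symmetry in $z$ and $\nu$ would make it constant on pairs of unit vectors. So for some $z$ and some great circle $\nu(\theta)$, the Lipschitz function $h(\theta)=H(z\odot\nu(\theta))$ has a nonzero derivative at some $\theta_0$. Rescale $z$ so that $h(\theta_0)=t_0$. Since $\Psi$ is concave, there is $c>0$ such that, as $s\downarrow0$,
$$\Psi(h(\theta_0+s))+\Psi(h(\theta_0-s))=2\Psi(t_0)-cs+o(s).$$
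By (15), the left side is at least $2\Psi(t_0)\cos s$. This is a contradiction.

If $\kappa(0)>0$, then $\Psi$ has slope at least $\kappa(0)$ until it reaches $\gamma(0)$, and is constant afterwards. So it does have a corner.

*Case 2.* Fix $z\ne0$ with $|z|\le\gamma(0)/2$. Choose unit vectors $\nu_0\perp z$ and $\nu$ with $|\nu-\nu_0|\le1/4$ and $z\cdot\nu\ne0$. By (2) and (15), for every $\Lambda$,
$$g(z,\nu)\le g(z,\nu_0)+\gamma(0)|\nu-\nu_0|\le\tfrac34\gamma(0).$$
But $\Psi(H(z\odot\nu))\to\gamma(0)$ as $\Lambda\to\infty$. ∎

## References

- [ACD] L. Ambrosio, A. Coscia, G. Dal Maso, *Arch. Ration. Mech. Anal.* 139 (1997).
- [AF] R. Alicandro, M. Focardi, *Commun. Contemp. Math.* 4 (2002).
- [AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, 2000.
- [AMV] R. Alessi, J.-J. Marigo, S. Vidoli, *Arch. Ration. Mech. Anal.* 214 (2014).
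- [BMMZ] B. Bourdin, J.-J. Marigo, C. Maurini, C. Zolesi, *A variational approach to fracture incorporating any convex strength criterion*, preprint, 2025.
- [CC] A. Chambolle, V. Crismale, *Adv. Calc. Var.* 14 (2021).
- [CCF] A. Chambolle, S. Conti, G. Francfort, *Indiana Univ. Math. J.* 65 (2016).
- [CCI] A. Chambolle, S. Conti, F. Iurlano, *J. Math. Pures Appl.* 128 (2019).
- [CCS] F. Cagnetti, A. Chambolle, L. Scardia, *Math. Ann.* 383 (2022).
- [CFI] S. Conti, M. Focardi, F. Iurlano, *Arch. Ration. Mech. Anal.* 248 (2024).
- [Ch] A. Chambolle, *J. Math. Pures Appl.* 83 (2004).
- [CO] V. Crismale, G. Orlando, the source paper, arXiv, 2019.
- [DD] G. Dal Maso, D. Donati, *A matrix-valued measure associated to the derivatives of a function of generalised bounded deformation*, preprint, 2025.
- [DM] G. Dal Maso, *Generalised functions of bounded deformation*, *J. Eur. Math. Soc.* 15 (2013).
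- [DOT1] G. Dal Maso, G. Orlando, R. Toader, *Calc. Var. Partial Differential Equations* 55 (2016).
- [DOT2] G. Dal Maso, G. Orlando, R. Toader, *Adv. Calc. Var.* 10 (2017).
- [FI] M. Focardi, F. Iurlano, *SIAM J. Math. Anal.* 46 (2014).
- [FZ] H. Federer, W. Ziemer, *Indiana Univ. Math. J.* 22 (1972).
- [MNVD] E. Maggiorelli, M. Negri, F. Vicentini, L. De Lorenzis, *Γ-convergence for a phase-field cohesive energy*, preprint, 2025.
- [T] R. Temam, *Mathematical Problems in Plasticity*, 1985.
- [VHCD] F. Vicentini, J. Heinzmann, P. Carrara, L. De Lorenzis, *Variational phase-field modeling of cohesive fracture with flexibly tunable strength surface*, preprint, 2025.
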